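\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Standing waves on every small energy level\\ for near-parallel vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Craig, Garc\'{\i}a-Azpeitia and Yang constructed standing waves of $n$ co-rotating near-parallel vortex filaments close to a central configuration. Their theorem requires a diophantine frequency of rotation, omits one value of this frequency, and gives solutions over a Cantor set of amplitudes. We prove that for every frequency of rotation there is a standing wave close to the first linear mode on every sufficiently small energy level. The filaments are $C^1$ curves on all of these levels, and the solutions are analytic on almost all of them. We first construct a Cantor family whose gaps are smaller than any power of the amplitude. The energies missed by this family are then reached along secondary branches, on which short resonant ripples are excited one after another.
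\end{abstract}

\section*{Introduction}

In the model of Klein, Majda and Damodaran \cite{KMD}, $n\ge2$ near-parallel vortex filaments of unit circulation are curves $(\Psi_m(t,s),s)\in\mathbb C\times\mathbb R$ that evolve by
\begin{equation}\label{fp}
\partial_t\Psi_m=i\Big(\partial_{ss}\Psi_m+\sum_{m'\ne m}\frac{\Psi_m-\Psi_{m'}}{|\Psi_m-\Psi_{m'}|^2}\Big),\qquad m=1,\dots,n .
\end{equation}
Straight filaments rotate rigidly with frequency $\omega$ when their positions $a_m$ form a central configuration,
\begin{equation}\label{cc}
\omega a_m=\sum_{m'\ne m}\frac{a_m-a_{m'}}{|a_m-a_{m'}|^2}.
\end{equation}
The Cauchy problem near such configurations is studied in \cite{KPV,BM}. The present paper concerns solutions
\begin{equation}\label{ansatz}
\Psi_m(t,s)=a_me^{i\omega t}\big(1+u(\Omega t,s)\big),
\end{equation}
where $u$ is $2\pi$-periodic in both variables and even in $s$. The conserved energy of such a motion, in the rotating frame, is
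\[
H(u)=\frac1{2\pi}\int_0^{2\pi}|\partial_su|^2+\omega\big(|1+u|^2-1-\ln|1+u|^2\big)\,ds .
\]

Finding these standing waves is a small divisor problem. Craig, Garc\'{\i}a-Azpeitia and Yang \cite{CGY} solved it by a Nash--Moser method, for diophantine $\omega$ other than one exceptional value. Their amplitudes fill a Cantor set whose complement in $[0,r_0]$ has measure $O(r_0^2)$. Later work obtains continuous branches by fixing a rational temporal frequency and varying the distance between the filaments. This is done in \cite{GA} for a counter-rotating pair, and in \cite{CG} for $n$ filaments around a central one of opposite circulation. We know of no later result for \eqref{ansatz} with $\omega$ held fixed. Our main result has no condition on $\omega$ and omits no value of the parameter $r$.

\begin{theorem}\label{T1}
Let $a_m$ be any central configuration, with frequency $\omega$, and put
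\begin{equation}\label{Om}
\Omega_0=\sqrt{1+2\omega},\qquad \Omega_2=-\frac{\omega^2(\omega+14)}{12(\omega+2)\,\Omega_0}.
\end{equation}
There is $r_0>0$ such that, for every $r\in(0,r_0)$, the system \eqref{fp} has a solution \eqref{ansatz} with $u$ and $\partial_su$ continuous and
\begin{gather*}
H(u)=\tfrac12\Omega_0^2r^2,\qquad \Omega=\Omega_0+\Omega_2r^2+O(r^4),\\
u(t,s)=r\cos s\,(\cos t-i\Omega_0\sin t)+O(r^2).
\end{gather*}
The last remainder is uniform together with its $s$-derivative. For almost every $r$ the solution is real analytic in $(t,s)$.
\end{theorem}

Thus a standing wave close to the linear one exists on each small energy level, as in the Lyapunov center theorem. This includes frequencies for which the linearized problem has an infinite dimensional kernel, such as $\omega=1/2$. Theorem~\ref{T2} below is more precise. It shows that the waves agree with the Lindstedt series to any prescribed order. It also shows that, when the first Fourier amplitude is prescribed as in \cite{CGY}, analytic waves exist outside a set of measure $O(r_0^N)$, for every $N$ and every $\omega$. The coefficient $\Omega_2$ never vanishes. It differs from the coefficient found in \cite{CGY}, for a reason explained in the Appendix.

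The result has the following limits. On a null set of energies we obtain only solutions in the sense of distributions, with the regularity stated above, and we do not know whether smooth ones exist there. We do not claim that the waves depend continuously on $r$, nor that their frequencies or Fourier amplitudes fill an interval.

The proof has three ingredients. First, the nonlinearity depends only on $\bar u$, so it reverses time frequencies. In a norm that weights the two signs of the frequency differently, this gains one time derivative, and the contraction principle replaces the Nash--Moser scheme. Contraction arguments under strong nonresonance conditions are due to Bambusi \cite{Ba} and Bambusi and Paleari \cite{BP}. We combine them with the separation of singular sites of Craig and Wayne \cite{CW}.

Second, near a nondegenerate wave with a suitable rational frequency we follow the secondary branch produced by a resonant mode of large wave number $l$. A ripple of height $O(1/l)$ in this mode can carry any prescribed small energy. Ficek and Maliborski \cite{FM1,FM2} found branches of this kind numerically for the cubic wave equation, and verified individual solutions on them. The difficulty is that the frequency varies only by $O(l^{-6})$ along the branch, so that a single further resonance could destroy all of it. A lattice point count in the manner of Jarn\'{\i}k \cite{Ja} shows that this does not happen for a well chosen $l$.

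Third, we return to a rational frequency and repeat, each time reducing the missing energy by a fixed factor. This scheme recalls the corrugations of Nash \cite{Na}, and the excitation of one mode at a time in P\"oschel \cite{Po}.

Sections 1 and 2 set up the equation and the spaces, and Section 3 contains the estimates of the inverse. The primary family is constructed in Section 4 and the secondary branches in Section 5. Section 6 shows that they meet every small energy level. The Appendix contains the computation of the nondegeneracy conditions.

\section{Central configurations and standing waves}

Multiplying \eqref{cc} by $\bar a_m$ and summing gives $\omega\sum|a_m|^2=n(n-1)/2$, so $\omega>0$. The functions \eqref{ansatz} solve \eqref{fp} when
\begin{equation}\label{pde}
-i\Omega\partial_tu-\partial_{ss}u+\omega u+\omega\frac{\bar u}{1+\bar u}=0 .
\end{equation}
As in \cite{CGY}, we look for solutions with the symmetries
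\[
u(t,s)=u(t,-s)=\bar u(-t,s)=u(t+\pi,s+\pi).
\]
They are the series $u=\sum_{x\in\Lambda}\hat u(x)e_x$ with real coefficients, where
\[
\Lambda=\{x=(j,k)\in\mathbb Z^2:\ k\ge0,\ j\equiv k \bmod 2\},\qquad e_x=e^{-ijt}\cos ks .
\]
We write $|x|=|j|+|k|$, $\bar x=(-j,k)$ and $\Lambda_+=\{x\in\Lambda:j>0\}$. Let $Ru(t,s)=u(-t,s)$ and $J=i\partial_t$. The mean over $\mathbb T^2$ is denoted by $[\,\cdot\,]$, and $\langle g,h\rangle=[g\,Rh]$. For real coefficients $Ru=\bar u$, and \eqref{pde} becomes
\[
f(u;\Omega):=Du+\omega R\frac u{1+u}=0,\qquad De_x=D_xe_x,\quad D_x(\Omega)=k^2+\omega-j\Omega .
\]
In this form the equation is holomorphic, and we allow complex coefficients and complex $\Omega$ when we use Cauchy estimates. Throughout, $|\Omega-\Omega_0|<1/4$.

A \emph{standing wave} is a pair $(u,\Omega)$ with real $\Omega$, real coefficients and $\sum|\hat u(x)|<1$, such that all Fourier coefficients of $f(u;\Omega)$ vanish. Its \emph{amplitude} is $a(u)=\hat u(1,1)+\hat u(-1,1)$. For a smooth standing wave $H$ is constant in time, and pairing \eqref{pde} with $1+\bar u$ gives
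\begin{equation}\label{energy}
H(u)=\Omega\langle Ju,u\rangle-2\omega[\ln(1+u)].
\end{equation}

\section{The contraction method}

In Section 4 we construct a formal solution $\sum_{n\ge1}\rho^nu_n$ with frequency $\Omega_0+\Omega_2\rho^2$. The $u_n$ are trigonometric polynomials, and
\[
u_1=\cos s\,(\cos t-i\Omega_0\sin t).
\]
With $j_-=\max(-j,0)$, define
\[
|u|_1=\sum|\hat u(x)|,\qquad \|u\|=\sum(1+j_-)|\hat u(x)|,\qquad \|u\|_\sharp=\|u\|+\sum k|\hat u(x)| .
\]
The last norm controls $\sup|u|+\sup|\partial_su|$. Theorem~\ref{T1} follows from part (b) of the next result, with $N=4$.

\begin{theorem}\label{T2}
For every $\omega>0$ and $N\ge4$ there are $r_0,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] There is a set $\mathcal C\subset(0,r_0)$, with $|(0,r)\setminus\mathcal C|\le Cr^N$ for $r\le r_0$, such that each $r\in\mathcal C$ is the amplitude of an analytic standing wave.
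\item[(b)] For every $r\in(0,r_0)$ there is a standing wave whose energy is $\frac12\Omega_0^2r^2$ at all times. For almost every $r$ it is analytic.
\end{enumerate}
In both cases there is $\rho$ with $|\rho-r|\le Cr^3$ and
\[
\Big\|u-\sum_{n<N}\rho^nu_n\Big\|_\sharp+|\Omega-\Omega_0-\Omega_2\rho^2|\le Cr^N .
\]
\end{theorem}

A \emph{weight of slope $\delta$} is a subadditive function $p$ on $\mathbb Z^2$, even in each variable, with $0\le p(x)\le\delta|x|$. We put
\[
\|u\|_p=\sum(1+j_-)e^{p(x)}|\hat u(x)|,\qquad \|g\|_p^*=\|Rg\|_p .
\]
We omit the index when $p=0$, and write $\|\cdot\|_\delta$ when $p=\delta|x|$. Each $\|\cdot\|_p$ is a Banach algebra norm, and $\|uv\|\le\|u\|\,|v|_1+|u|_1\|v\|$. The nonlinearity is therefore analytic from the unit ball of $\|\cdot\|_p$ to the space with norm $\|\cdot\|_p^*$, in which \emph{positive} frequencies carry the factor $1+j$.

The linearization of $f$ is
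\[
\cL(u,\Omega)h=Dh+\omega R\big((1+u)^{-2}h\big),\qquad L(\Omega)=\cL(0,\Omega)=D+\omega R .
\]
For $S\subset\Lambda_+$ let $\pi_S$ be the projection on the sites of $S$, let $\pi_S^\perp=1-\pi_S$, and let $\cL_S=\pi_S^\perp\cL\pi_S^\perp$ act on the remaining sites. The diagonal operator $D$ acts coefficientwise. Inverses are measured from $\|\cdot\|^*_p$ to $\|\cdot\|_p$, with $p=0$ unless a weight is mentioned.

\begin{lemma}\label{Lcon}
There is $c_0>0$, depending only on $\omega$, with the following property. Let $\|Z\|_p\le1/2$, and let $\cL_S(Z,\Omega)$ have an inverse of norm at most $A\ge1$ for the weight $p$. If $h,h'$ vanish on $S$ and lie in the ball $\|\cdot\|_p\le c_0/A$, then $\cL_S(Z+h,\Omega)$ has an inverse of norm at most $2A$, and
\begin{equation}\label{coer}
\|h-h'\|_p\le2A\,\|\pi_S^\perp(f(Z+h;\Omega)-f(Z+h';\Omega))\|_p^* .
\end{equation}
If $\|\pi_S^\perp f(Z;\Omega)\|_p^*\le c_0/(2A^2)$, exactly one such $h$ satisfies $\pi_S^\perp f(Z+h;\Omega)=0$.
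\end{lemma}

\begin{proof}
The second derivative of the nonlinearity is bounded on $\|u\|_p\le3/4$. Hence, for small $c_0$, the map $h\mapsto h-\cL_S(Z,\Omega)^{-1}\pi_S^\perp f(Z+h;\Omega)$ has Lipschitz constant $1/2$ on the ball. All the assertions follow.
\end{proof}

The fixed point is real for real data, and holomorphic in any parameter on which the contraction depends holomorphically.

\section{Estimates of the inverse}

The operator $L$ couples only $x$ and $\bar x$. For $x\in\Lambda_+$ the determinant of this block is
\[
d_x=D_xD_{\bar x}-\omega^2=k^2(k^2+2\omega)-j^2\Omega^2 .
\]
We call $x\in\Lambda_+$ \emph{singular} if $|d_x|<1$. Since $|D_{\bar x}|\ge c(j+k^2)$, the bound $|d_x|<2$ implies $|D_x|\le C/(j+k^2)$, and then $j\asymp k^2$ if $|x|$ is large. The identity $D_{x+(j',k')}-D_x=k'(2k+k')-j'\Omega$ gives the \emph{separation property}: if $|D_x|\le1/8$ and $k$ is large, then
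\begin{equation}\label{sep}
|D_y|\ge1/2\ \text{ and }\ |d_y|\ge2\qquad\text{for }0<|y-x|\le2\sqrt k .
\end{equation}

\begin{lemma}\label{Lreg}
There are $C$ and $\epsilon_0\in(0,1/4)$ such that $\|\cL_S(u,\Omega)^{-1}\|\le C$ whenever $\|u\|\le\epsilon_0$ and $S$ contains all singular sites.
\end{lemma}

\begin{proof}
Let $u=0$. The blocks with $j=0$ equal $k^2+2\omega$. If $x\in S$, its block reduces to $D_{\bar x}$, and $|D_{\bar x}|\ge c(1+j)$. If $x\in\Lambda_+\setminus S$, the inverse of its block, in bases normalized for the two norms, is
\[
\frac1{d_x}\begin{pmatrix}D_{\bar x}/(1+j)&-\omega\\-\omega&(1+j)D_x\end{pmatrix}.
\]
Here $(1+j)|D_x|\le C|D_{\bar x}D_x|\le C(1+|d_x|)$ and $D_{\bar x}=D_x+2j\Omega$, so the entries are bounded. For small $u$ use the Neumann series.
\end{proof}

Weights are introduced by the conjugation argument of Combes and Thomas \cite{CT}.

\begin{lemma}\label{Lwt}
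If $\|u\|_{\delta_0}\le1/2$ and $\|\cL_S(u,\Omega)^{-1}\|\le A$, with $A\ge1$, then the inverse has norm at most $2A$ for every weight of slope $\delta\le c\delta_0/A$.
\end{lemma}

\begin{proof}
Let $q=(1+u)^{-2}$. Multiplication by $e_y$ moves a site by at most $|y|$, and $R$ preserves $p$. Thus $e^p\cL_Se^{-p}-\cL_S$ has norm at most $\omega(\|q\|_\delta-\|q\|)\le\omega(\delta/\delta_0)\|q\|_{\delta_0}\le1/(2A)$.
\end{proof}

\begin{definition}
A standing wave $(u,\Omega)$ is \emph{nondegenerate} if $\|u\|<\epsilon_0$, if $\|u\|_\delta<\infty$ for some $\delta>0$, and if $\cL(u,\Omega)h=0$ has no solution with $0<\|h\|<\infty$.
\end{definition}

Such a wave is analytic, and $\|u\|_{\delta_0}\le1/3$ for small $\delta_0$.

\begin{lemma}\label{Lstab}
Let $(u_*,\Omega_*)$ be nondegenerate and let $S_0\subset\Lambda_+$ be finite. There are $A,\epsilon>0$ such that $\|\cL_S(u_*,\Omega)^{-1}\|\le A$ whenever $|\Omega-\Omega_*|<\epsilon$, all sites of $S$ satisfy $|x|>1/\epsilon$, and all singular sites of $\Omega$ lie in $S_0\cup S$.
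\end{lemma}

\begin{proof}
It suffices to consider sequences $\Omega^n,S^n$ that satisfy the hypotheses with $\epsilon\to0$. The singular sites of $\Omega_*$ then lie in $S_0$. The inverses of $L(\Omega^n)_{S_0\cup S^n}$, extended by zero, are uniformly bounded and converge block by block. Hence they converge strongly to the inverse of $L(\Omega_*)_{S_0}$. By the Neumann series, the same holds for $\cL(u_*,\cdot)$ in place of $L$. So the Schur complement of $\cL_{S^n}(u_*,\Omega^n)$ on the finite set $S_0$ converges to that of $\cL(u_*,\Omega_*)$. The limit is an injective square matrix, and therefore invertible.
\end{proof}

The next lemma restores deleted sites by means of approximate eigenfunctions.

\begin{lemma}\label{Lglue}
Let $S'\subset S\subset\Lambda_+$, $\|u\|\le1/2$ and $\|\cL_S^{-1}\|\le A$, with $A\ge1$. Suppose that for each $x\in S\setminus S'$ there are $\phi_x$ and $\lambda_x$ with
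\[
\pi_S\phi_x=e_x,\qquad \|\cL\phi_x-\lambda_xe_x\|^*\le\epsilon,\qquad j|\lambda_x|\ge\eta,
\]
where $CA\epsilon\le\eta\le1$. Then $\|\cL_{S'}^{-1}\|\le CA^2/\eta$.
\end{lemma}

\begin{proof}
The off-diagonal blocks $\pi_S\cL\pi_S^\perp$ and $\pi_S^\perp\cL\pi_S$ are bounded. Let $\mathcal M$ be the Schur complement of $\cL$ on $S$. With $g=\cL\phi_x-\lambda_xe_x$,
\[
\mathcal Me_x=\lambda_xe_x+\pi_Sg-\pi_S\cL\,\cL_S^{-1}\pi_S^\perp g .
\]
The norms are of type $\ell^1$, so bounds on columns are operator bounds. The compression of $\mathcal M$ to $S\setminus S'$ is therefore $\operatorname{diag}(\lambda_x)+O(A\epsilon)$, and has an inverse of norm at most $2/\eta$. This compression is the Schur complement of $\cL_{S'}$.
\end{proof}

\section{The primary family}

\subsection{The formal solution}

Put $L_0=L(\Omega_0)$. Call $x\in\Lambda_+$ \emph{resonant} if $j\Omega_0=k\sqrt{k^2+2\omega}$. In the space of trigonometric polynomials, the kernel $\cN$ of $L_0$ is spanned by
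\[
\xi_x=\cos ks\,(k^2\cos jt-i\Omega_0j\sin jt),\qquad x\text{ resonant},
\]
and $\xi_{(1,1)}=u_1$. Let $\Pi$ be the orthogonal projection on $\cN$, and let $L_0^{-1}$ be the inverse on the orthogonal complement.

Along the resonant sites, $j/k$ and the even integer $j-k$ increase strictly with $k$, and $j<k^2$ for $k>1$. This has three consequences.
\begin{enumerate}
\item[(i)] The indices $j$ of two resonant sites differ by at least $3$.
\item[(ii)] A resonant site other than $(1,1)$ has $k\ge3$ and $j\ge5$.
\item[(iii)] $\Pi R(\xi\xi')=0$ for $\xi,\xi'\in\cN$, because $k_3=k_1+k_2$ forces $j_3>j_1+j_2$.
\end{enumerate}

Set $\Omega(\rho)=\Omega_0+\Omega_2\rho^2$ and $u=\rho\xi+w$, with $\xi\in\cN$ and $\Pi w=0$. The range equation determines a formal series $w=\rho^2\omega L_0^{-1}R\xi^2+\cdots$, whose coefficients are polynomial in $\xi$. By (iii), the kernel equation divided by $\rho^3$ is $\cB(\xi)+O(\rho)=0$, where
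\[
\cB(\xi)=\Pi\big(-\Omega_2J\xi+\omega R\xi^3-2\omega^2R(\xi\,L_0^{-1}R\xi^2)\big).
\]
The following fact is proved in the Appendix.

\begin{proposition}\label{Ptwist}
For every $\omega>0$ we have $\cB(u_1)=0$, and $\cB'(u_1)$ is diagonal in the basis $\xi_x$, with nonzero entries.
\end{proposition}

In particular $\cB'(u_1)$ is a bijection of $\cN$, even if $\cN$ has infinite dimension. So the kernel equation can be solved order by order. We obtain a unique formal solution $\sum\rho^nu_n$ with first term $\rho u_1$, and
\[
u_2-\omega L_0^{-1}Ru_1^2\in\cN .
\]
Uniqueness implies $u_n(t,s+\pi)=(-1)^nu_n(t,s)$. Hence a truncation $U(\rho)$ of the series satisfies
\begin{equation}\label{aE}
a(U(\rho))=\rho+O(\rho^3),\qquad \mathcal E(\rho):=[H(U(\rho))]=\tfrac12\Omega_0^2\rho^2+O(\rho^4),
\end{equation}
and both functions are analytic in $\rho$.

\subsection{Measure of good parameters}

\begin{proposition}\label{Pprim}
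Let $N\ge4$, and let $U(\rho)$ be the truncation at order $M=4N+22$. For small $\epsilon$ there is a closed set $\mathcal G_\epsilon\subset[\epsilon/2,\epsilon]$, whose complement in this interval has measure at most $C\epsilon^{N-1}$, with the following property. For $\rho\in\mathcal G_\epsilon$ there is a nondegenerate wave $(U(\rho)+h(\rho),\Omega(\rho))$, and
\[
\|h(\rho)\|_\sharp\le\epsilon^N,\qquad \|h(\rho)-h(\rho')\|\le|\rho-\rho'| .
\]
\end{proposition}

\begin{proof}
Write $\cL=\cL(U(\rho),\Omega(\rho))=L+T+O(\rho^{N+3})$, where $T=\sum_{n=1}^{N+2}\rho^nT_n$. Each $T_n$ is $R$ composed with multiplication by a trigonometric polynomial. In particular,
\[
T_1h=-2\omega R(u_1h),\qquad T_2h=\omega R\big((3u_1^2-2u_2)h\big).
\]
Fix a large $j_1$, depending on $N$ and $\omega$, and let $S$ be the set of singular sites of $\Omega(\rho)$ with $j>j_1$.

\emph{Low resonances.} Let $\cN_1$ be the finite dimensional span of the $\xi_x$ with $j\le j_1$. The compression of $\cL_S$ to the orthogonal complement of $\cN_1$ has an inverse that is bounded uniformly for small $\rho$. Indeed, the proof of Lemma~\ref{Lreg} applies to all but finitely many blocks of $L_S$. The remaining ones are close to blocks of $L_0$ with the kernel removed, and $\cL-L=O(\rho)$.

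For $\xi_x\in\cN_1$, the function $T_1\xi_x$ is supported in the blocks $(j\pm1,k\pm1)$. These are not resonant by (i), and do not meet $S$ by \eqref{sep}. Using (iii), the Schur complement on $\cN_1$ is therefore
\[
\rho^2\,\Pi\big(-\Omega_2J+T_2-T_1L_0^{-1}T_1\big)+O(\rho^3)=\rho^2\cB'(u_1)+O(\rho^3).
\]
Proposition~\ref{Ptwist} gives $\|\cL_S^{-1}\|\le C\rho^{-2}$.

\emph{High resonances.} Let $j>j_1$ and $|d_x(\Omega)|<2$. The function $\phi^0=e_x-\omega e_{\bar x}/D_{\bar x}$ has bounded norm, and $L\phi^0=(d_x/D_{\bar x})e_x$. Let $G$ be the blockwise inverse of $L_{\{x\}}$, preceded by $\pi_{\{x\}}^\perp$, and put
\[
\phi_x=\sum_{n=0}^{N+2}(-GT)^n\phi^0 .
\]
Only sites within a bounded distance of $x$ and $\bar x$ occur. By \eqref{sep}, $G$ is uniformly bounded on them, and $\pi_S\phi_x=e_x$ if $x\in S$. Since $LGg-g$ is a multiple of $e_x$, the sum telescopes to
\[
\|\cL\phi_x-\lambda_xe_x\|^*\le C\rho^{N+3},\qquad D_{\bar x}\lambda_x=d_x(\Omega)+\rho^2m_x(\rho,\Omega).
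\]
There is no term linear in $\rho$, because $T_1$ changes $|j|$. The function $m_x$ is a polynomial in $\rho$. Its coefficients are holomorphic on $|d_x(\Omega)|<2$, and bounded independently of $x$ and $j_1$. Hence $|\partial_\rho m_x|\le C$ and $|\partial_\Omega m_x|\le Cj^2$ where $x$ is singular.

The values of $\rho$ for which $x\in S$ form an interval, and on it
\[
\frac d{d\rho}(D_{\bar x}\lambda_x)\ge4j^2\Omega|\Omega_2|\rho-C\rho-Cj^2\rho^3\ge cj^2\rho,
\]
if $j_1$ is large and $\rho$ is small. We remove from $[\epsilon/2,\epsilon]$ the points of this interval at which $|D_{\bar x}\lambda_x|<\rho^N$. They have measure at most $C\epsilon^{N-1}j^{-2}$. For each $j$ only $O(\sqrt j)$ sites can be singular, so the total measure removed is $O(\epsilon^{N-1})$. Let $\mathcal G_\epsilon$ be the remaining set. On it, Lemma~\ref{Lglue} with $S'=\emptyset$ gives $\|\cL^{-1}\|\le\epsilon^{-N-5}$.

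\emph{The correction.} Lemma~\ref{Lwt} applies with $\delta=\epsilon^{N+6}$, and $\|f(U;\Omega)\|_\delta^*\le C\epsilon^{M+1}$. Lemma~\ref{Lcon} gives a nondegenerate wave $U+h$ with $\|h\|_\delta\le C\epsilon^{M-N-4}$. Consequently
\[
\|h\|_\sharp+\|Jh\|^*\le C\delta^{-2}\|h\|_\delta\le C\epsilon^{N+6}.
\]
For $h'=h(\rho')$ fixed, the derivative of $f(U(\rho)+h';\Omega(\rho))$ with respect to $\rho$ has norm $O(\epsilon^M+\|h'\|+\|Jh'\|^*)=O(\epsilon^{N+6})$. Now \eqref{coer} gives $\|h(\rho)-h(\rho')\|\le C\epsilon|\rho-\rho'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Use Proposition~\ref{Pprim} with $N+1$ in place of $N$. Extend $a(h(\rho))$ to a $1$-Lipschitz function on $[\epsilon/2,\epsilon]$ that is bounded by $\epsilon^{N+1}$. The resulting extension of $a(U+h)$ takes every value between $a(U(\epsilon/2))+\epsilon^{N+1}$ and $a(U(\epsilon))-\epsilon^{N+1}$. It maps the complement of $\mathcal G_\epsilon$ to a set of measure $O(\epsilon^N)$. Sum over dyadic $\epsilon$ and use \eqref{aE}.
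\end{proof}

\section{Secondary branches}

\subsection{Rational frequencies}

We call $\Omega$ \emph{admissible} if it is rational and $\inf_x|D_x(\Omega)|>0$.

\begin{lemma}\label{Lrat}
There is a set $\mathcal T$ of frequencies, of full measure, with the following property. Every nondegenerate wave with $\Omega\in\mathcal T$ is a limit, in frequency and in some norm $\|\cdot\|_\delta$, of nondegenerate waves with admissible frequencies.
\end{lemma}

\begin{proof}
We use the following theorem \cite{KM}, in which $\varphi$ is Euler's function. If $\chi\ge0$ and $\sum\chi(Q)\varphi(Q)/Q=\infty$, then for almost every $\theta$ there are infinitely many reduced fractions $P/Q$ with $|\theta-P/Q|\le\chi(Q)/Q$. It applies when $\chi(Q)=1/Q$ on a set of positive integers with bounded gaps and $\chi=0$ elsewhere, since $\varphi(Q)\ge cQ/\ln Q$.

If $\omega\notin\mathbb Z$, take $\theta=\Omega$ and the denominators with $\dist(Q\omega,\mathbb Z)\ge\frac12\dist(\omega,\mathbb Z)$. They include one of any two consecutive integers. If $\omega\in\mathbb Z$, let $p_*\equiv3\bmod4$ be a prime factor of $4\omega-1$. It never divides $k^2+\omega$, because $4(k^2+\omega)\equiv(2k)^2+1$ modulo $p_*$. Take $\theta=1/\Omega$ and the denominators divisible by $p_*$, and invert the fractions. Then $p_*$ divides $P$ but not $Q$, so $Q(k^2+\omega)-jP\ne0$. In both cases, almost every $\Omega$ has infinitely many approximants with
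\[
|\Omega-P/Q|\le CQ^{-2},\qquad |D_x(P/Q)|\ge c/Q\quad\text{for all }x .
\]

The set of frequencies with $|D_x|<j^{-3/4}$ has measure at most $2j^{-7/4}$, and is empty unless $k\le C\sqrt j$. By the Borel--Cantelli lemma, almost every $\Omega$ satisfies $|D_x(\Omega)|\ge\gamma j^{-3/4}$ on $\Lambda_+$ for some $\gamma>0$. Let $\mathcal T$ be the set of frequencies with both properties.

For $\Omega\in\mathcal T$ and large $Q$, we get $|D_x(P/Q)|\ge\frac12\gamma j^{-3/4}$ if $j\le Q^{9/8}$, and $|D_x(P/Q)|\ge cj^{-8/9}$ otherwise. So the singular sites of all these approximants lie in one finite set. Apply Lemma~\ref{Lstab} with $S=\emptyset$, and then Lemmas~\ref{Lwt} and~\ref{Lcon}, noting that $f(u;P/Q)=(\Omega-P/Q)Ju\to0$.
\end{proof}

The rest of this section proves the main step.

\begin{proposition}\label{Prip}
Let $(u_*,\Omega_*)$ be a nondegenerate wave with admissible frequency. For almost every $E\in(0,1)$ there is a nondegenerate wave $(u,\Omega)$ with $\Omega\in\mathcal T$ and
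\[
H(u)=H(u_*)+E,\qquad \|u-u_*\|_\sharp+|\Omega-\Omega_*|<2\sqrt E .
\]
\end{proposition}

Constants may now depend on $(u_*,\Omega_*)$, but not on the large parameter $K$. Write $\Omega_*=P/Q$, $v_*=1+u_*$ and $\beta_*=\inf|D_x(\Omega_*)|$, and put
\[
\mu=\tfrac12\omega^2\big[|v_*|^{-4}\big]>0,\qquad b=\tfrac7{12}\omega^2\big[|v_*|^{-6}\big]>0 .
\]
For a multiple $l\in[K,2K]$ of $2P$, let $j_0=l^2/\Omega_*$, $x_0=(j_0,l)\in\Lambda_+$ and $e=e_{x_0}$. The ripple will be a multiple of $e$. We parametrize the frequency by $\sigma=l^2D_{x_0}(\Omega)$, that is,
\begin{equation}\label{nu}
\Omega=\Omega_*(1+\nu),\qquad \nu=\omega l^{-2}-\sigma l^{-4},\qquad |\sigma-\mu|\le1 .
\end{equation}

\subsection{An approximate solution}

Let $\Gamma=j_0\mathbb Z\times l\mathbb Z$ and
\[
S_1=\{x_0\}\cup\{x\in\Lambda_+:\ \dist(x,\Gamma)>\sqrt K\ \text{ or }\ j>\tfrac72j_0\}.
\]
There is $c_*\in(0,\beta_*/2)$ such that, for large $K$,
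\begin{equation}\label{offS1}
|D_x(\Omega)|\ge c_*(1+j_-)\qquad\text{for }x\notin S_1 .
\end{equation}
This is clear for $j\le0$. Otherwise $x$ is within $\sqrt K$ of a point $(nj_0,n'l)$ with $0\le n\le3$ and $n'\ge0$. If $n'^2\ne n$, then $|D_x|\ge cK^2$. If $n=n'=0$, then $D_x(\Omega)-D_x(\Omega_*)=O(K^{-3/2})$. If $n=n'=1$, use \eqref{sep}.

Fix a finite set $S_0$, independent of $K$, containing every site at which $|d_x|<1$ and $|D_x|\ge c_*$ hold together for some frequency. By \eqref{offS1} all singular sites lie in $S_0\cup S_1$. A singular site outside $S_0$ has $j|\Omega-\Omega_*|\ge\beta_*/2$, so it satisfies $j\ge cK^2$ and $k\ge cK$.

By Lemmas~\ref{Lstab} and~\ref{Lwt}, $\cL_{S_1}(u_*,\Omega)$ has a uniformly bounded inverse for all weights of slope $2\delta$, where $\delta>0$ is small and fixed. Let $z_0>0$ be small. For $|z|\le z_0$, Lemma~\ref{Lcon} gives
\[
Z(z,\sigma)=u_*+ze+w,\qquad \pi_{S_1}w=0,\qquad \pi_{S_1}^\perp f(Z;\Omega)=0 .
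\]
This function is holomorphic in $(z,\sigma)$, since $J$ is bounded on the sites outside $S_1$. For each weight $p$ of slope $2\delta$ for which $\|ze\|_p$ is small, the same lemma shows that
\begin{equation}\label{wp}
\|w\|_p+\|\pi_{\{x_0\}}^\perp f(Z;\Omega)\|_p^*\le C(\|ze\|_p+K^{-2}).
\end{equation}
Here the second term is controlled because $Dw$ vanishes on $S_1$. We use the weights
\[
p_0=K^{-2}|x|,\qquad p_1=p_0+\delta\dist(x,\Gamma)+\frac{|j|}{j_0}\ln(\theta K),
\]
with a small constant $\theta>0$. If $|z|\le2/K$, then $\|ze\|_{p_1}\le C\theta$, so \eqref{wp} holds for both. A site of $S_1\setminus\{x_0\}$ has $\dist(x,\Gamma)>\sqrt K$ or $j\ge4j_0-\sqrt K$, so $e^{p_1-p_0}\ge cK^4$ there. Thus
\begin{equation}\label{res}
\|Z-u_*\|_{p_0}\le CK^{-1},\qquad \|\pi_{\{x_0\}}^\perp f(Z;\Omega)\|_{p_0}^*\le CK^{-4}\qquad(|z|\le2/K).
\end{equation}

\subsection{The bifurcation equation}

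\begin{lemma}\label{Lbif}
For $|z|\le z_0$ we have $|w|_1\le CK^{-2}$ and
\[
l^2\,\widehat{f(Z;\Omega)}(x_0)=\sigma z-g(z,\sigma),\qquad g=\sum_{n\ge0}g_n(\sigma)z^n,
\]
where $g$ is uniformly bounded and
\[
g_0=O(e^{-cK}),\quad g_1=\mu+O(K^{-1}),\quad g_2=O(K^{-2}),\quad g_3=b+O(K^{-1}).
\]
\end{lemma}

\begin{proof}
Let $V=v_*+ze$ and
\[
\psi=V^{-1}-v_*^{-1}=\sum_{n\ge1}z^n\psi_n,\qquad \psi_n=(-e)^nv_*^{-n-1}.
\]
Then $f(u_*+ze;\Omega)=zDe-\omega R\psi+(\Omega_*-\Omega)Ju_*$. Let $\psi^+$ be the part of $\psi$ with $j\ge j_0/2$. Since $v_*$ is analytic, $\|\psi-\psi^+\|$ is exponentially small. Put
\[
w'=\omega D^{-1}R\psi^+,\qquad w''=-\omega D^{-1}\pi_{S_1}^\perp R(V^{-2}w').
\]
Both vanish on $S_1$. By \eqref{offS1},
\[
\|w'\|\le C|z|,\qquad |w'|_1\le CK^{-2},\qquad \|w''\|\le C|w'|_1\le CK^{-2}.
\]
Also $\|w'^2\|\le2\|w'\|\,|w'|_1\le CK^{-2}$. Expanding the nonlinearity about $V$, we obtain
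\[
f(u_*+ze+w'+w'';\Omega)=zDe+\omega\pi_{S_1}R(V^{-2}w')+O(K^{-2})
\]
in the norm $\|\cdot\|^*$. By \eqref{coer}, $\|w-w'-w''\|\le CK^{-2}$. This proves the bound for $|w|_1$, and shows that $f(Z;\Omega)$ has the same expansion. In the norm $\|\cdot\|^*$ the site $x_0$ carries the factor $1+j_0\asymp l^2$. Since $\partial_z\psi=-eV^{-2}$, it follows that
\[
g=-2\omega l^2[eV^{-2}w']+O(K^{-2})=2\omega^2l^2\big[\partial_z\psi\;D^{-1}R\psi^+\big]+O(K^{-2}),
\]
uniformly for $|z|\le z_0$. In particular $g$ is bounded, and we may compare Taylor coefficients.

The coefficients of $\psi_n$ decay exponentially away from the sites of $e^n$. So $[\psi_nD^{-1}R\psi_{n'}^+]$ is exponentially small for fixed $n\ne n'$, which gives the bound for $g_2$. At distance $y$ from the sites $(-j_0,l)$, $(-2j_0,0)$ and $(-2j_0,2l)$, the symbol of $D$ equals $2l^2$, $2l^2$ and $6l^2$ respectively, up to $O((1+y)^2K)$. Since $e^2=\frac12e^{-2ij_0t}(1+\cos2ls)$, we find, up to $O(K^{-1})$,
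\[
g_1=2\omega^2\cdot\tfrac12\cdot\tfrac12\big[|v_*|^{-4}\big],\qquad
g_3=4\omega^2\big(\tfrac14\cdot\tfrac12+\tfrac18\cdot\tfrac16\big)\big[|v_*|^{-6}\big].
\]
Finally, at $z=0$ the solution is bounded for the weight $\delta|x|$, which gives the bound for $g_0$.
\end{proof}

By Cauchy's estimate, $g_1'=O(K^{-1})$ near $\mu$. So there is a real $\sigma_l=\mu+O(K^{-1})$ with $g_1(\sigma_l)=\sigma_l$. We rescale by
\begin{equation}\label{scale}
\sigma=\sigma_l+2b\,\tau l^{-2},\qquad z=\zeta/l .
\end{equation}
Uniformly for complex $|\tau|,|\zeta|\le2$, Lemma~\ref{Lbif} then gives
\begin{equation}\label{pitch}
l^5\,\widehat{f(Z;\Omega)}(x_0)=b\,\zeta(2\tau-\zeta^2)+O(K^{-1}).
\end{equation}
The frequency is an affine function of $\tau$, with $|\partial_\tau\Omega|\asymp K^{-6}$.

\subsection{Good parameters}

Put $\eta=K^{-3/4}$. We say that $\tau\in[0,1]$ is \emph{good} for $l$ if
\[
|k^2D_x(\Omega)-\mu|\ge\eta\qquad\text{for every singular site }x\notin S_0\cup\{x_0\}.
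\]

\begin{lemma}\label{Lcount}
For large $K$ there is a multiple $l\in[K,2K]$ of $2P$ for which the values of $\tau$ that are not good have measure at most $CK^{-1/16}$.
\end{lemma}

\begin{proof}
Suppose that $x$ violates the condition for some $l$ and $\tau$. Let $\beta=D_x(\Omega_*)\in\omega+Q^{-1}\mathbb Z$. The pair $(\beta,k)$ determines $x$. By \eqref{nu},
\[
D_x(\Omega)=\beta(1+\nu)-\nu(k^2+\omega).
\]
The left side is $O(K^{-2})$ and $|\beta|\ge\beta_*$, so $\nu k^2=\beta(1+O(K^{-2}))$. Thus $\alpha=\beta/\omega$ is positive and bounded away from zero. It lies in a fixed arithmetic progression that contains $1$, and $k^2\asymp j\asymp\alpha K^2$. Divide the last display by $\nu$, and insert
\[
\frac{D_x}\nu=\frac{\mu+O(\eta)}\beta,\qquad \frac1\nu=\frac{l^2}\omega+\frac\mu{\omega^2}+O(K^{-1}).
\]
The result is
\begin{equation}\label{hyp}
k^2=\alpha l^2+\gamma_\alpha+O\Big(\frac\alpha K+\frac\eta\alpha\Big),\qquad
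\gamma_\alpha=(\alpha-1)\omega+\Big(\alpha-\frac1\alpha\Big)\frac\mu\omega .
\end{equation}
If $\alpha=1$, this forces $k=l$ and $x=x_0$, which is excluded. If $\alpha\ne1$, the two terms of $\gamma_\alpha$ have the same sign, and $|\gamma_\alpha|\asymp\alpha$.

For given $\alpha$ and $l$, at most $C(1+\sqrt\alpha K^{-2})$ values of $k$ satisfy \eqref{hyp}. Since $|\partial_\tau(k^2D_x)|\asymp\alpha^2K^{-2}$, each of them excludes a set of $\tau$ of measure at most $C\min(1,\eta K^2\alpha^{-2})$.

Let $n_\alpha\le2K$ be the number of values of $l$ for which \eqref{hyp} has a solution. For two solutions $(k,l)$ and $(k',l')$, taking square roots gives
\[
kl'-k'l=\frac{\gamma_\alpha}{2\sqrt\alpha}\Big(\frac{l'}l-\frac l{l'}\Big)+O\big(\sqrt\alpha\,(K^{-1}+\eta\alpha^{-2})\big).
\]
Fix $(k',l')$. The integer on the left takes $O(\sqrt\alpha)$ values. The main term on the right is monotone in $l$, with derivative of size at least $c\sqrt\alpha/K$. Each value therefore allows $O(1+K\eta\alpha^{-2})$ choices of $l$, and
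\[
n_\alpha\le C\sqrt\alpha\,(1+K\eta\alpha^{-2}).
\]
The sum over all $l$ of the excluded measures is at most
\begin{align*}
C\sum_{\alpha\ne1}n_\alpha(1+\sqrt\alpha K^{-2})\min(1,\eta K^2\alpha^{-2})
&\le C\sum_\alpha\sqrt\alpha\min(1,\eta K^2\alpha^{-2})+CK\eta\\
&\le C(\eta K^2)^{3/4}+CK\eta\le CK^{15/16}.
\end{align*}
There are at least $K/(4P)$ choices of $l$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Linv}
If $\tau$ is good, then $\|\cL_{\{x_0\}}(u_*,\Omega)^{-1}\|\le CK^{3/4}$.
\end{lemma}

\begin{proof}
Let $S$ consist of $x_0$ and the singular sites outside $S_0$. By Lemma~\ref{Lstab}, $\cL_S(u_*,\Omega)$ has a uniformly bounded inverse. For $x\in S\setminus\{x_0\}$, let $q$ be the truncation of $v_*^{-2}$ to the sites $|y|\le\sqrt k$, and put
\[
\phi_x=e_x-\frac\omega{2k^2}R(qe_x)+\frac{\omega^2}{2k^2}D^{-1}\Big(\big(|q|^2-[|q|^2]\big)e_x\Big).
\]
By \eqref{sep}, the last term has norm $O(k^{-2})$, and $\pi_S\phi_x=e_x$. The second term has bounded norm. The truncation of $v_*^{-2}$ causes errors $O(e^{-c\sqrt k})$.

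On the support of $R(e_ye_x)$ with $|y|\le\sqrt k$, the symbol of $D$ is $2k^2+O((1+|y|)k)$. So $D$ applied to the second term cancels $\omega R(qe_x)$, up to $O(1/k)$ in the norm $\|\cdot\|^*$. The potential applied to the second term gives $-\omega^2|q|^2e_x/(2k^2)$. The third term removes the nonconstant part of $|q|^2$ from this expression. Therefore
\[
\|\cL\phi_x-(D_x-\mu k^{-2})e_x\|^*\le C/k\le C/K .
\]
Since $\tau$ is good, $j|D_x-\mu k^{-2}|\ge c\eta$. As $\eta\gg K^{-1}$, Lemma~\ref{Lglue} applies with $S'=\{x_0\}$.
\end{proof}

\subsection{The exact solution and its energy}

\begin{proof}[Proof of Proposition~\ref{Prip}]
Fix $\tau_0\in(0,1)$, on which the constants may also depend. Take $l$ from Lemma~\ref{Lcount}, and let $\tau\in[\tau_0,1]$ be good.

The bound of Lemma~\ref{Linv} holds for the weight $p_0$, by Lemma~\ref{Lwt}. It persists when $u_*$ is replaced by $Z$, by the first estimate in \eqref{res}. The second estimate and Lemma~\ref{Lcon} give $h(\zeta,\tau)$, holomorphic in $|\zeta|<2$, such that
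\[
\hat h(x_0)=0,\qquad \pi_{\{x_0\}}^\perp f(Z+h;\Omega)=0,\qquad \|h\|_{p_0}\le CK^{-13/4}.
\]
By \eqref{pitch}, the one remaining equation is
\begin{equation}\label{last}
l^5\,\widehat{f(Z+h;\Omega)}(x_0)=b\,\zeta(2\tau-\zeta^2)+O(K^{-1/4})=0 .
\end{equation}
By Rouch\'e's theorem it has a unique root $\zeta(\tau)=\sqrt{2\tau}+o(1)$, which is simple and real. Here and below $o(1)$ is uniform as $K\to\infty$. The function $u=Z+h$ is a standing wave with $\|u\|_{p_0}<\infty$. It is nondegenerate, since the Schur complement of $\cL(u,\Omega)$ at $x_0$ is a nonzero multiple of the $\zeta$-derivative of the left side of \eqref{last}.

\emph{Dependence on $\tau$.} Cauchy's estimate and \eqref{res} give $\|\partial_\tau Z\|\le C/K$. Fix $\zeta$, and let $h'=h(\zeta,\tau')$ for another good value $\tau'$. The $\tau$-derivative of $\pi_{\{x_0\}}^\perp f(Z+h';\Omega)$ has norm at most
\[
C\big(K^{-4}+K^{-1}\|h'\|+K^{-6}\|Jh'\|^*\big)\le CK^{-4},
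\]
because $\|Jh'\|^*\le CK^4\|h'\|_{p_0}$. By \eqref{coer}, $h$ is Lipschitz on the good values of $\tau$, with constant $CK^{-13/4}$. So the left side of \eqref{last} is uniformly Lipschitz in $\tau$, and hence so is $\zeta(\tau)$. It follows that
\begin{equation}\label{lip}
\|u(\tau)-u(\tau')\|\le CK^{-1}|\tau-\tau'| .
\end{equation}

\emph{Size and energy.} Write $u=u_*+ze+\tilde w$, with $\tilde w=w+h$. Then $\|\tilde w\|\le C/K$ and $|\tilde w|_1\le CK^{-2}$. Since $w$ is supported in $j\le\frac72j_0$ and $|Jh|_1\le K^2\|h\|_{p_0}$, we also have $|J\tilde w|_1\le C$. Thus $|Ju|_1\le CK$, and the equation gives $\sum k^2|\hat u(x)|\le CK$. The same bound then holds for $\tilde w$. By the Cauchy--Schwarz inequality, $\|\tilde w\|_\sharp\le CK^{-1/2}$, so
\[
\|u-u_*\|_\sharp+|\Omega-\Omega_*|=\sqrt{2\tau}+o(1).
\]
The function $\tilde w$ vanishes at $x_0$, so \eqref{energy} gives
\[
H(u)-H(u_*)=\tfrac12\Omega j_0z^2+o(1)=\tau+o(1).
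\]
By \eqref{energy}, \eqref{lip} and $|Ju|_1\le CK$, this function of $\tau$ has a Lipschitz constant independent of $K$.

Extend it to a uniformly Lipschitz function on $[\tau_0,1]$ that still equals $\tau+o(1)$. The image of the extension contains $[\tau_0+o(1),1-o(1)]$. The values of $\tau$ that are not good, or for which $\Omega\notin\mathcal T$, have measure $o(1)$, and so does their image. Hence the set of $E\in[\tau_0,1]$ for which the conclusion fails has outer measure $o(1)$. That set does not depend on $K$, so it is a null set. Finally, $\tau_0$ is arbitrary.
\end{proof}

\section{Intersection with the energy levels}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Use Proposition~\ref{Pprim} with $2N+1$ in place of $N$. Let $E_r=\frac12\Omega_0^2r^2$. By \eqref{aE} there is $\rho_r=r+O(r^3)$ with $\mathcal E(\rho_r)=E_r$, and $\mathcal E'(\rho)\asymp\rho$. The parameters of size $r$ excluded in Proposition~\ref{Pprim} have measure $O(r^{2N})$. So the interval
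\[
[\rho_r-2r^{2N-1},\ \rho_r-r^{2N-1}]
\]
contains a retained parameter $\rho$ with $\Omega(\rho)\in\mathcal T$. The corresponding wave has energy $\mathcal E(\rho)+O(r^{2N+1})$. By Lemma~\ref{Lrat} there is a nondegenerate wave $(u^0,\Omega^0)$ with admissible frequency such that
\begin{equation}\label{start}
\begin{gathered}
0<E_r-H(u^0)<Cr^{2N},\qquad |\rho-r|<Cr^3,\\
\|u^0-U(\rho)\|_\sharp+|\Omega^0-\Omega(\rho)|<r^N .
\end{gathered}
\end{equation}

Suppose that $(u^n,\Omega^n)$ is a nondegenerate wave with admissible frequency, and that $\Delta_n=E_r-H(u^n)\in(0,1)$. Apply Proposition~\ref{Prip} with some $E\in(\frac34\Delta_n,\Delta_n)$, and then Lemma~\ref{Lrat}. This gives a wave $(u^{n+1},\Omega^{n+1})$ of the same kind, with
\[
0<\Delta_{n+1}<\tfrac14\Delta_n,\qquad \|u^{n+1}-u^n\|_\sharp+|\Omega^{n+1}-\Omega^n|<2\sqrt{\Delta_n}.
\]
The sequence converges, and its limit $(u,\Omega)$ lies within $4\sqrt{\Delta_0}\le Cr^N$ of $(u^0,\Omega^0)$. Each Fourier coefficient of the equation passes to the limit, so $(u,\Omega)$ is a standing wave. Since $u^n$ and $\partial_su^n$ converge uniformly, $H(u)=E_r$ at every time.

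It remains to prove analyticity for almost every $r$. For fixed $(u^0,\Omega^0)$ and $\rho$, the strict inequalities \eqref{start} hold on an open set of $r$. Countably many of these open sets cover $(0,r_0)$. For almost every $r$ in one of them, Proposition~\ref{Prip} applies with $E=E_r-H(u^0)$. It gives directly an analytic wave with energy $E_r$ and the required bound, and we use this wave in place of the limit.
\end{proof}

\section*{Appendix}

\subsection*{Non-degeneracy of the bifurcation branch}

We prove Proposition~\ref{Ptwist}. The map $\cB$ is one half of the gradient on $\cN$ of
\[
\Phi(\xi)=-\Omega_2\langle J\xi,\xi\rangle+\tfrac\omega2[\xi^4]-\omega^2\langle L_0^{-1}R\xi^2,R\xi^2\rangle .
\]
The function $\cB(u_1)$ involves only $|j|\le3$, and $\cB'(u_1)$ changes $|j|$ by at most $2$. By (i) and (ii), $\cB(u_1)$ is a multiple of $u_1$ and $\cB'(u_1)$ is diagonal.

Write $W=\Omega_0$ and $(X,Y)_j=X\cos jt-iWY\sin jt$. On $(X,Y)_j\cos ks$ the operator $L_0$ acts by
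\[
(X,Y)\mapsto\big((k^2+2\omega)X-jW^2Y,\ k^2Y-jX\big),
\]
and $R$ changes the sign of $Y$. For $j\ne0$ we have $[(X,Y)_j(X',Y')_j]=\frac12(XX'-W^2YY')$. Also $\xi_x=(k^2,j)_j\cos ks$ and $\langle J\xi_x,\xi_x\rangle=\frac12Wj^2k^2$.

\emph{The first mode.} We have $u_1^2=\frac12(1+\cos2s)\big(-\omega+(1+\omega,1)_2\big)$, and hence
\[
\tilde u_2:=\omega L_0^{-1}Ru_1^2=-\frac\omega4-\frac{\omega^2\cos2s}{4(\omega+2)}+\frac\omega4(1,-W^{-2})_2+\frac\omega{12}(1,-1)_2\cos2s .
\]
It follows that
\[
[u_1^4]=\frac{9\omega^2}{16},\qquad [u_1^2\tilde u_2]=\frac{\omega(27\omega^2+56\omega+28)}{96(\omega+2)} .
\]
Thus $\Phi(\tau u_1)=-\frac12W\Omega_2\tau^2+\Phi_4\tau^4$, where
\[
\Phi_4=\tfrac\omega2[u_1^4]-\omega[u_1^2\tilde u_2]=-\frac{\omega^2(\omega+14)}{48(\omega+2)}=\tfrac14W\Omega_2 .
\]
So $\tau=1$ is a critical point, $\cB(u_1)=0$, and $\langle\cB'(u_1)u_1,u_1\rangle=4\Phi_4\ne0$.

\emph{The other resonant modes.} Let $\xi=\xi_x$ with $k\ge3$ and $j\ge5$. The coefficient of $\tau^2$ in $\Phi(u_1+\tau\xi)$ is
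\[
\langle\cB'(u_1)\xi,\xi\rangle=-\tfrac12\Omega_2Wj^2k^2+3\omega[u_1^2\xi^2]-2\omega[\tilde u_2\xi^2]-\omega^2I,
\]
where $I=4\langle L_0^{-1}R(u_1\xi),R(u_1\xi)\rangle$. Only the mean $[\xi^2]=-\omega k^2/2$ contributes to the two middle terms, and they add up to $\omega^3k^2/2$.

The product $u_1\xi$ is the sum, over the four choices of the signs of $j$ and $k$, of
\[
\tfrac14(X,Y)_{j+1}\cos\kappa s,\qquad X=k^2+W^2j,\quad Y=j+k^2,\quad \kappa=k+1 .
\]
By the resonance relation $W^2j^2=k^2(k^2+2\omega)$, the determinant of $L_0$ on this term is $d=2k(k+1)(2k+1)+2W^2(k-j)$. By the same relation, its contribution to $16I$ is
\[
\frac{\kappa^2X^2-2(j+1)W^2XY+W^2(\kappa^2+2\omega)Y^2}{d}=\frac{16k^4\kappa^2}{d}+k^2(2\omega-4k).
\]
Summing over the sign of $j$ gives
\[
k^2\sum_{\pm j}\frac{\kappa^2}d=\frac{k\big((k+1)(2k+1)+W^2\big)}{(2k+1)^2+3W^2}.
\]
Summing also over the sign of $k$, we obtain $I=k^2(\Theta+\omega/2)$, with
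\[
\Theta=\frac{2k^2(4k^2-1+5W^2)}{(4k^2+1+3W^2)^2-16k^2}.
\]
The denominator exceeds twice the numerator by $4k^2(W^2-1)+(1+3W^2)^2$, so $\Theta<1/2$. Since $j\ge5$,
\[
\langle\cB'(u_1)\xi,\xi\rangle=\omega^2k^2\Big(\frac{(\omega+14)\,j^2}{24(\omega+2)}-\Theta\Big)>0 .
\]
This completes the proof. \qed

\subsection*{The exceptional frequency}

In Section 5.3 of the arXiv version of \cite{CGY}, the second order term is conjugated as though $L_0^{-1}$ commuted with complex conjugation. It does not, because $L_0$ contains $i\partial_t$. As a result, $\langle L_0^{-1}u_1^2,u_1^2\rangle$ appears there in place of $\langle L_0^{-1}\bar u_1^2,\bar u_1^2\rangle$. This substitution produces the cubic polynomial whose positive root is excluded in that paper. With the value \eqref{Om} there is no exceptional frequency.

\end{document}
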